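\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title[A short proof of the rigidity of the \'{A}lvarez class]{A short proof of the rigidity of the \'{A}lvarez class for nilpotent structure Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nozawa proved that the periods of the \'{A}lvarez class of a Riemannian foliation on a closed manifold are logarithms of algebraic numbers when the structure Lie algebra is nilpotent. We deduce this theorem, with algebraic units in place of algebraic numbers, directly from Molino's structure theorem. An integration by parts expresses each period through the Jacobian of a diffeomorphism of a leaf closure $N$, and this Jacobian is a product of eigenvalues of the integer matrix by which the diffeomorphism acts on $H^1(N;\Z)$.
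\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be a Riemannian foliation on a closed manifold $M$. One calls $\F$ taut when some bundle-like metric makes all of its leaves minimal. This metric condition is governed by cohomology. Masa~\cite{Mas} detected it in the basic cohomology of top degree. \'{A}lvarez L\'{o}pez~\cite{Alv} detected it in degree one: the basic component $\kappa_b$ of the mean curvature form is closed, its class does not depend on the bundle-like metric, and this class is zero exactly when $\F$ is taut. The class $[\kappa_b]\in H^1(M;\R)$ is known as the \'{A}lvarez class. Our purpose is to give a short proof of the following theorem of Nozawa.

\begin{thm}\label{main}
Let $\F$ be a Riemannian foliation on a closed connected manifold $M$, and suppose that its structure Lie algebra is nilpotent. For each $\gamma\in\pi_1(M)$, the number $\exp\int_\gamma\kappa_b$ is algebraic. More precisely, it is an algebraic unit: both it and its inverse are algebraic integers.
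\end{thm}

\noindent
In Section~2 we write $\exp\int_\gamma\kappa_b$ as a determinant, and in Section~3 we compare that determinant with the action of a diffeomorphism on the first cohomology of a leaf closure.

The theorem was designed for the study of deformations. It confines the periods of $[\kappa_b]$ to a countable set, whereas they vary continuously in a smooth family of Riemannian foliations \cite{Noz3}. This gives Nozawa's corollary.

\begin{cor}
Let $\{\F^t\}_{t\in[0,1]}$ be a smooth family of Riemannian foliations on a closed manifold $M$, all with nilpotent structure Lie algebras. Then the \'{A}lvarez class of $\F^t$ is independent of $t$. In particular, if one member of the family is taut, so are all the others.
\end{cor}

\noindent
By work of Carri\`{e}re~\cite{Car}, nilpotency is automatic when $\pi_1(M)$ has polynomial growth, and also when the leaves have dimension one.

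We know of two earlier proofs of the theorem. The original one~\cite{Noz1}, which gives algebraicity, computes the periods in the spectral sequence of a leaf closure, using Masa's duality theorem and a metric built by Moser's method. It then applies Mal'cev theory. The second~\cite{Noz2} quotes a theorem of \'{A}lvarez L\'{o}pez~\cite{Alv2} which identifies $[\kappa_b]$, up to a constant, with a secondary class of Molino's commuting sheaf. It then uses the developing map to relate the monodromy of that sheaf to automorphisms of the structure Lie group preserving the holonomy group, and concludes with the derived series of a polycyclic group. That proof already gives algebraic integers, and hence units. It also covers all polycyclic holonomy groups, a generalization which we do not treat.

Thus only the proof is new here. Its inputs from foliation theory are Rummler's formula and the results needed to state the theorem, namely the existence of the \'{A}lvarez class and Molino's structure theorem. The geometric part becomes one integration by parts, valid for every bundle-like metric (Lemma~\ref{div}). The arithmetic part rests on the fact that a function on a closed manifold has a critical point (Proposition~\ref{unit}). The spectral sequence, the commuting sheaf, the structure Lie group and the holonomy group are not needed.

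Several ideas come from earlier work. The plan of passing from a period to the determinant of a monodromy is that of \cite{Noz1,Noz2}. Proposition~\ref{period} is in substance the combination of \cite[Theorem~1.1]{Alv2} with \cite[Proposition~6]{Noz2}, and integration of a divergence over leaf closures occurs in the last step of \cite{Alv2}. Lemma~\ref{lift} is \cite[Lemma~7]{Noz2}. We prove both statements directly. The proof of Proposition~\ref{unit} joins two standard facts, whose short proofs are included: basic cohomology injects into de Rham cohomology in degree one, and the eigenvalues of an automorphism of a nilpotent Lie algebra are products of its eigenvalues on the abelianization. The latter is familiar from the study of Anosov automorphisms of nilmanifolds.

\section{Computation of the periods by integration by parts}

We first fix notation. Let $\F$ be a $k$-dimensional Riemannian foliation on a closed manifold $M$, and let $g$ be a bundle-like metric. A vector field is \emph{foliate} if its flow preserves $\F$. The components of a foliate field tangent and orthogonal to the leaves are again foliate. Let $\mu$ be the Riemannian density of $M$, and $\nu$ that of the normal bundle $TM/T\F$. We use densities so that no orientation is needed. For a positive density $\rho$, we define $\Div_\rho X$ by $L_X\rho=(\Div_\rho X)\rho$. The function $\Div_\nu X$ is defined when $X$ is foliate, and it is basic, because $X$ and $\nu$ both descend to the local quotients of $\F$.

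Let $e_1,\dots,e_k$ be a local orthonormal frame of $T\F$, and put $\chi=g(e_1,\cdot)\wedge\dots\wedge g(e_k,\cdot)$. Rummler's formula~\cite{Rum} for the mean curvature form $\kappa$ reads
\begin{equation}\label{rummler}
\kappa(v)=-d\chi(v,e_1,\dots,e_k),\qquad v\in TM.
\end{equation}
If $X$ is foliate and orthogonal to the leaves, then $L_X\chi=i_Xd\chi$ restricts to $-\kappa(X)\chi$ on the leaves. Locally we may treat $\nu$ as a form and write $\mu=|\chi\wedge\nu|$. The Leibniz rule then gives, for such $X$, the usual identity
\begin{equation}\label{split}
\Div_\mu X=\Div_\nu X-\kappa(X).
\end{equation}

By definition, $\kappa_b$ is the $L^2$-orthogonal projection of $\kappa$ to the basic $1$-forms; it is smooth and closed~\cite{Alv}. The metric identifies basic $1$-forms with foliate fields orthogonal to the leaves, and both $\kappa$ and $\kappa_b$ vanish on $T\F$. So $\kappa_b$ is the unique basic $1$-form such that
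\begin{equation}\label{def}
\int_M(\kappa-\kappa_b)(X)\,\mu=0\qquad\text{for every foliate field }X.
\end{equation}

For the rest of this section, $M$ is connected and $\F$ is \emph{transversely parallelizable}, that is, $TM/T\F$ has a global frame represented by foliate fields. In this case Molino's structure theorem (see \cite[Chapter~4]{Mol} or \cite[Chapter~4]{MM}) says the following.
\begin{enumerate}
\item[(M1)] The leaf closures are the fibers of a smooth fiber bundle $\pi\colon M\to W$ over a closed manifold $W$.
\item[(M2)] Let $N$ be a fiber and $\G=\F|_N$. Let $\g$ be the Lie algebra of foliate fields of $(N,\G)$ modulo the fields tangent to $\G$. Then evaluation $\g\to T_yN/T_y\G$ is an isomorphism for every $y\in N$.
\end{enumerate}
Up to isomorphism, $\g$ does not depend on the fiber. It is the \emph{structure Lie algebra} of $\F$. A diffeomorphism $f$ of $N$ preserving $\G$ pushes foliate fields forward, and so induces an automorphism $f_*$ of $\g$.

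The result of this section requires no hypothesis on $\g$.

\begin{prop}\label{period}
For each smooth loop $\gamma\colon[0,1]\to M$ based at $x\in N$, there is a diffeomorphism $f$ of $N$ preserving $\G$ such that
\[
\exp\int_\gamma\kappa_b=\bigl|\det(f_*\colon\g\to\g)\bigr|.
\]
\end{prop}

By (M1), we may identify basic functions on $M$ with functions on $W$. The flow of a foliate field $X$ permutes the leaf closures, so $X$ projects to a field $X^W$ on $W$. Let $\sigma=\pi_*\mu$ be the smooth positive density on $W$ obtained by integrating $\mu$ along the fibers. Thus $\int_Mh\,\mu=\int_Wh\,\sigma$ for every basic function $h$.

\begin{lem}\label{div}
Every foliate field $X$ satisfies $\kappa_b(X)=\Div_\nu X-\Div_\sigma X^W$.
\end{lem}

\begin{proof}
All three terms are basic functions, and they vanish if $X$ is tangent to the leaves. We may therefore take $X$ orthogonal to the leaves. For $h\in C^\infty(W)$, the field $hX$ is foliate, so \eqref{def} and \eqref{split} give the first equality in
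\begin{align*}
\int_Wh\,\bigl(\Div_\nu X-\kappa_b(X)\bigr)\,\sigma
&=\int_Mh\,(\Div_\mu X)\,\mu=-\int_M(Xh)\,\mu\\
&=-\int_W(X^Wh)\,\sigma=\int_Wh\,(\Div_\sigma X^W)\,\sigma.
\end{align*}
The second and fourth equalities are integrations by parts. Since $h$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{period}]
Choose foliate fields $Y_1,\dots,Y_r$ spanning every tangent space of $M$, by adding finitely many fields tangent to the leaves to a transverse parallelism. Write $\dot\gamma(t)=\sum_i c_i(t)Y_i(\gamma(t))$ with smooth coefficients $c_i$. Let $\phi_t$ be the isotopy of $M$ generated by the foliate fields $X_t=\sum_i c_i(t)Y_i$. It preserves $\F$, satisfies $\phi_t(x)=\gamma(t)$, and covers the isotopy $\psi_t$ of $W$ generated by $X_t^W$. As $\phi_1$ fixes $x$, it restricts to a diffeomorphism $f$ of the leaf closure $N$, which preserves $\G$.

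Define positive functions $u_t$ and $v_t$ by $\phi_t^*\nu=u_t\nu$ and $\psi_t^*\sigma=v_t\sigma$. Differentiating in $t$ gives
\[
\partial_t\log u_t=(\Div_\nu X_t)\circ\phi_t,\qquad
\partial_t\log v_t=(\Div_\sigma X^W_t)\circ\psi_t.
\]
Since $u_0=1$ and $v_0=1$, Lemma~\ref{div} yields
\[
\exp\int_\gamma\kappa_b=\frac{u_1(x)}{v_1(\pi(x))}.
\]
The linear map $(d\phi_1)_x$ preserves the flag $T_x\F\subset T_xN\subset T_xM$. The numerator is the absolute value of its determinant on $T_xM/T_x\F$, and the denominator is the absolute value of its determinant on $T_xM/T_xN=T_{\pi(x)}W$. The ratio is therefore the absolute value of the determinant of $df_x$ on $T_xN/T_x\F$. By (M2), evaluation at the fixed point $x$ identifies this last map with $f_*$.
\end{proof}

\section{Application of the first cohomology of a leaf closure}

Let $(N,\G)$ and $\g$ be as in (M2). Nilpotency enters only through the next proposition.

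\begin{prop}\label{unit}
Suppose that $\g$ is nilpotent, and let $f$ be a diffeomorphism of $N$ preserving $\G$. Then each complex eigenvalue of $f_*\colon\g\to\g$ is a product of eigenvalues of $f^*\colon H^1(N;\R)\to H^1(N;\R)$. In particular, $\det f_*$ is an algebraic unit.
\end{prop}

\begin{proof}
Put $V=\g/[\g,\g]$, and regard $\xi\in V^*$ as a linear form on $\g$ which vanishes on brackets. By (M2), there is a unique $1$-form $\omega_\xi$ on $N$ such that, for every foliate field $X$ on $N$ with class $\bar X\in\g$, the function $\omega_\xi(X)$ is the constant $\xi(\bar X)$. Foliate fields span $TN$, and for two of them
\[
d\omega_\xi(X,Y)=-\xi([\bar X,\bar Y])=0.
\]
Hence $\omega_\xi$ is closed. If $\xi\ne0$, then $\omega_\xi$ has no zeros, so it is not exact, because every function on the closed manifold $N$ has a critical point. Thus $\xi\mapsto[\omega_\xi]$ embeds $V^*$ in $H^1(N;\R)$. Since $f^*\omega_\xi=\omega_{\xi\circ f_*}$, the eigenvalues of $f_*$ on $V$ are among those of $f^*$ on $H^1(N;\R)$.

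Let $\g_1=\g$ and $\g_{j+1}=[\g,\g_j]$. Iterated brackets give surjections $V^{\otimes j}\to\g_j/\g_{j+1}$ which commute with the actions of $f_*$. So each eigenvalue on $\g_j/\g_{j+1}$ is a product of $j$ eigenvalues on $V$. As $\g_j=0$ for large $j$, this accounts for all eigenvalues on $\g$.

Finally, $f^*$ and its inverse preserve the lattice $H^1(N;\Z)$ in $H^1(N;\R)$. The eigenvalues of $f^*$ are therefore algebraic units, and so are their products.
\end{proof}

Propositions~\ref{period} and~\ref{unit} prove Theorem~\ref{main} for transversely parallelizable foliations. Now let $\F$ be any Riemannian foliation of codimension $q$ on a closed connected manifold $M$, with a bundle-like metric $g$. We recall the remaining part of Molino's theorem (see \cite{Mol} or \cite[Theorems~4.20 and~4.26]{MM}).
\begin{enumerate}
\item[(M3)] The principal $O(q)$-bundle $p\colon\hat M\to M$ of orthonormal frames of $TM/T\F$ carries an $O(q)$-invariant, transversely parallelizable foliation $\hat\F$. The map $dp$ sends $T\hat\F$ isomorphically onto $T\F$ at each point, and the transverse Levi-Civita connection form $\theta$ is basic for $\hat\F$.
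\end{enumerate}
The structure Lie algebra of $\F$ is by definition that of $\hat\F$ on a component of $\hat M$. Using an invariant inner product on $\mathfrak{o}(q)$, we give $\hat M$ the $O(q)$-invariant bundle-like metric $p^*g+|\theta|^2$. The objects attached to this metric are marked with a hat.

\begin{lem}\label{lift}
We have $\hat\kappa_b=p^*\kappa_b$.
\end{lem}

\begin{proof}
Locally $\hat\chi=p^*\chi$, so $\hat\kappa=p^*\kappa$ by \eqref{rummler}. The form $p^*\kappa_b$ is basic. By \eqref{def}, it suffices to show that
\[
I(X)=\int_{\hat M}\bigl(p^*(\kappa-\kappa_b)\bigr)(X)\,\hat\mu
\]
vanishes for every foliate field $X$ on $\hat M$. The form and the density in this integral are $O(q)$-invariant, so averaging $X$ over $O(q)$ does not change $I(X)$. The averaged field is foliate and projects to a foliate field $Y$ on $M$. All fibers of the Riemannian submersion $p$ have the same volume $c$. Hence $I(X)=c\int_M(\kappa-\kappa_b)(Y)\,\mu$, which is zero by \eqref{def}.
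\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $O(q)$ has at most two components, the class $\gamma^2$ is represented by $p\circ\hat\gamma$ for some smooth loop $\hat\gamma$ in $\hat M$. By Lemma~\ref{lift},
\[
\Bigl(\exp\int_\gamma\kappa_b\Bigr)^2=\exp\int_{\hat\gamma}\hat\kappa_b.
\]
Propositions~\ref{period} and~\ref{unit}, applied to the component of $\hat M$ containing $\hat\gamma$, show that the right-hand side is an algebraic unit. A square root of an algebraic unit is again one.
\end{proof}

\section{Examples}

We illustrate the two propositions with examples of the kinds considered in \cite[Section~4]{Noz1}. Let $(N,\G)$ and $\g$ be as in (M2). Let $f$ be a diffeomorphism of $N$ which preserves $\G$, fixes a point $x$, and has $\det f_*>0$. On the mapping torus
\[
M=(N\times\R)/\bigl((y,t+1)\sim(f(y),t)\bigr),
\]
the copies of $\G$ form a foliation $\F$. A path from the identity to $f_*$ in $\GL(\g)$, together with $\partial_t$, provides a transverse parallelism. Let $\gamma$ be the loop $t\mapsto(x,t)$, $0\le t\le1$. In the proof of Proposition~\ref{period} we may take $X_t=\partial_t$, and so $\int_\gamma\kappa_b=\log\det f_*$.

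\subsection{Carri\`{e}re's flow on a torus bundle}

Let $f$ be the automorphism of $N=\R^2/\Z^2$ with matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and put $\lambda=(3+\sqrt5)/2$. Choose linear coordinates $a,b$ on $\R^2$ with $f^*da=\lambda^{-1}da$ and $f^*db=\lambda\,db$, and define $\G$ by $db=0$. Then $\g=\R$, the image of $V^*$ in $H^1(N;\R)$ is spanned by $[db]$, and the period is $\log\lambda$. This can be checked directly. The bundle-like metric $\lambda^{-2t}da^2+\lambda^{2t}db^2+dt^2$ has $\chi=\lambda^{-t}da$, so \eqref{rummler} gives $\kappa=\kappa_b=(\log\lambda)\,dt$.

\subsection{A foliation with Heisenberg structure algebra}

Let $G$ be $\R^3$ with the product $(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab')$, and let $\Gamma$ be the subgroup of points with coordinates in $\Z[\sqrt2]$. The two real embeddings of this ring make $\Gamma$ a cocompact lattice in $G\times G$ with dense first projection. The fibers of that projection define a foliation $\G$ of $N=\Gamma\backslash(G\times G)$ with dense leaves, for which $\g$ is the Heisenberg algebra.

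Put $\varepsilon=1+\sqrt2$. The automorphism $(a,b,c)\mapsto(\varepsilon a,\varepsilon b,\varepsilon^2c)$ of the first factor and its Galois conjugate on the second induce a diffeomorphism $f$ of $N$ as above. The eigenvalues of $f_*$ are $\varepsilon,\varepsilon,\varepsilon^2$, so the period is $4\log\varepsilon$. The space $H^1(N;\R)$ is spanned by the forms $da$ and $db$ of the two factors, and the eigenvalues of $f^*$ on it are $1\pm\sqrt2$. Since $\varepsilon^2$ is not among them, products of eigenvalues are needed in Proposition~\ref{unit}.

\end{document}
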